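# Limits of the demon in the machine: optimal entropy absorption by a globally controlled Ising magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a feedback controller can draw entropy from the bath of a two-dimensional Ising ferromagnet by adjusting the temperature and a uniform field. Whatever the controller measures, the sustained rate for the whole lattice is at most $10\,k_{\rm B}$ per Monte Carlo sweep, at any lattice size. On large lattices with bounded controls the optimal rate is $3\,k_{\rm B}$ per sweep, or $1\,k_{\rm B}$ if only the field responds to measurements. Explicit protocols approach both values. We also give closed-form protocols for the $32\times32$ magnetization-reversal benchmarks. One, which reads the magnetization once per sweep, has mean entropy production below $-350\,k_{\rm B}$ over 1000 sweeps. Another, which uses no feedback, lies within 10% of the global optimum.

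## Introduction

A controller, or demon, that watches a fluctuating system can make its mean entropy production negative, at the expense of the information it records [1]. Whitelam [2] trained neural networks to do this for a particle in a moving trap and for an Ising model whose magnetization is being reversed. Training shows that good protocols exist, but not how far they are from the best possible.

For the trap that question is settled. Optimal feedback is known analytically [3–6] and has been realized in experiment [7]. The Ising problem has been studied without feedback by near-equilibrium geometry [8], path sampling [9] and automatic differentiation [10], and a recent benchmark collection lists even that version as lacking an analytic solution [11]. Restricted control is known to limit the value of information [12,13], but we know of no sharp limit for feedback on an interacting lattice.

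Here we find that limit and the protocols that approach it. A demon that sees all $N$ spins gathers an extensive amount of information per sweep. Nevertheless, its best absorption rate on a large lattice is $3\,k_{\rm B}$ per sweep, one unit from the magnetization and two from the bond energy. A smooth function of time and current magnetization, the form of demon used in Ref. [2], cannot exceed one unit even if consulted before every update. Reading the energy as well therefore triples the attainable rate. All results below are analytic.

## Model of a magnet driven by temperature and field

Spins $S_i=\pm1$ occupy the $N$ sites of a periodic square lattice of even side at least 4. With $k_{\rm B}=1$, the energy is
$$E=-\sum_{\langle ij\rangle}S_iS_j-h\sum_iS_i .$$
We write the controls as $\theta=(\beta h,\beta)$, where $\beta=1/T$. Let $H_i$ be the sum of the four neighbors of site $i$, and let $O_i=(1,H_i)$. A Glauber update of site $i$ leaves that spin up with probability
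$$p_i=\tfrac12(1+\tau_i),\qquad \tau_i=\tanh(\theta\cdot O_i).$$
A sweep is $N$ updates, and a protocol lasts $t_{\rm f}$ sweeps.

As in Refs. [2,11], all spins start down, and $(T,h)$ goes from $(T_{\rm f},-1)$ to $(T_{\rm f},1)$. The entropy taken from the bath is $Q=\sum_k\beta_k\Delta E_k$, summed over updates. The quantity to be minimized is the mean of
$$\sigma=\beta_{\rm f}(E_{\rm f}-E_{\rm i})-Q=2\beta_{\rm f}(n_\downarrow+n_{\rm b})-Q, \tag{1}$$
where $n_\downarrow$ and $n_{\rm b}\le4n_\downarrow$ count down spins and unsatisfied bonds at the end.

Let $\mathcal S$ be the Shannon entropy of the spins, initially zero, and let $Z=\sum_S e^{-2\beta_{\rm f}n_{\rm b}}$. The Gibbs variational principle gives $2\beta_{\rm f}\langle n_{\rm b}\rangle\ge\mathcal S_{\rm f}-\ln Z$, so
$$\langle\sigma\rangle\ge \mathcal S_{\rm f}-\langle Q\rangle+2\beta_{\rm f}\langle n_\downarrow\rangle-\ln Z. \tag{2}$$
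Unsatisfied bonds form edge-disjoint cycles on the dual lattice, and there are at most $N3^l/l$ cycles of length $l$. Hence $\ln Z\le\ln2+N\sum_{l\ge4}(3e^{-2\beta_{\rm f}})^l/l$, which is less than 1 for $N=32^2$ and $T_{\rm f}\le0.7$.

For a probability $p$ we write $p[+1]=p$ and $p[-1]=1-p$. The binary entropy is $\mathsf s(p)$, and the binary relative entropy is $D(p\|p')$. By detailed balance, an update of site $i$ absorbs on average
$$\langle\beta\Delta E\rangle=\langle\ln p_i[S_i]+\mathsf s(p_i)\rangle . \tag{3}$$
We denote by $q_i$ the actual probability that $S_i=+1$ just before the update, given all the other spins.

Neither benchmark bounds $T$ from above. The limit $\beta\to0$ at fixed $\beta h$ decouples the spins, and we call protocols in this limit *free-spin* protocols. At fixed $N$ and $t_{\rm f}$ all averages are continuous in the controls. Strict inequalities for free-spin protocols therefore also hold at sufficiently high finite temperature.

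## Magnetization reversal without feedback

We begin with controls that depend only on time. Following Refs. [10,11], sites are updated in a fixed order, each of them $K=t_{\rm f}$ times.

**Result 1.** *Consider the free-spin protocol that uses*
$$\beta h=\ln\tan\frac{k\pi}{2(K+1)} \tag{4}$$
*during sweep $k$. It has $\langle\sigma\rangle\le\frac{\pi^2N}{2K}[1+O(K^{-1})]$. Every time-dependent protocol has $\langle\sigma\rangle\ge\frac{\pi^2N}{2K}[1-O(K^{-1}\ln K)]-\ln Z$. For the benchmark of Ref. [11], with $N=32^2$, $K=100$ and $T_{\rm f}=0.7$, protocol (4) has $\langle\sigma\rangle<50.7$ and every protocol has $\langle\sigma\rangle>46$.*

An update changes $\mathcal S$ by $\langle\mathsf s(p_i)+\ln q_i[S_i]\rangle$. By Eq. (3) and joint convexity of $D$, it raises $\mathcal S-\langle Q\rangle$ by
$$\langle D(q_i\|p_i)\rangle\ge D(\langle q_i\rangle\|\langle p_i\rangle),$$
with equality for free spins. The arguments on the right are the probabilities that the spin is up before and after the update. Summing over updates and using Eq. (2),
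$$\langle\sigma\rangle\ge N\min_{x_1,\dots,x_K}\Big[\sum_{k=1}^KD(x_{k-1}\|x_k)+2\beta_{\rm f}(1-x_K)\Big]-\ln Z, \tag{5}$$
where $x_0=0$. This is a one-spin problem, for which Eq. (4) takes steps of equal thermodynamic length [14]. Appendix A supplies the remaining estimates.

Ref. [11] reports $\langle\sigma\rangle=86.4$ for the near-equilibrium protocol of Ref. [8]. Numerical optimization can improve on that protocol [2,10], but no method can improve on Eq. (4) by as much as 10%.

## Magnetization reversal with feedback

We now choose sites at random, as in the feedback calculations of Ref. [2]. Before each update the demon may set $\theta$ using the full configuration, its entire history and private randomness. It does not know which site will be chosen next.

**Result 2.** *(a) For every $N$, every $t_{\rm f}$ and every demon, $\langle\sigma\rangle\ge-10\,t_{\rm f}-\ln Z$.*

*Now fix $\Lambda>0$ and $\epsilon>0$, and require $|\beta h|\le\Lambda$ and $0\le\beta\le\Lambda$. For all sufficiently large $N$:*

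*(b) Every demon has $\langle\sigma\rangle\ge-(3+\epsilon)t_{\rm f}-\ln Z$.*

*(c) Suppose that $\beta=\beta(t,m)$ depends only on time and the current magnetization $m=N^{-1}\sum_iS_i$, with $|\partial_m\beta|,|\partial_m^2\beta|\le\Lambda$. Then $\langle\sigma\rangle\ge-(1+\epsilon)t_{\rm f}-\ln Z$, however the field is chosen.*

*(d) Both constants are optimal. For all sufficiently long $t_{\rm f}$, a demon reading magnetization and bond energy achieves $\langle\sigma\rangle\le-(3-\epsilon)t_{\rm f}$. A demon reading magnetization alone, and using it only to set the field, achieves $\langle\sigma\rangle\le-(1-\epsilon)t_{\rm f}$.*

The proof views the demon as fitting the probabilities $p_i$ to the configuration it sees. Its gain is limited by how much a fit with so few parameters can overfit.

### Entropy balance

Conditioning cannot raise entropy. We condition the updated configuration on the chosen site, and then condition the new spin on $\theta$ as well as on the other spins. This gives $\delta\mathcal S\ge N^{-1}\sum_i\langle\mathsf s(p_i)+\ln q_i[S_i]\rangle$ for one update. With Eq. (3),
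$$N\big(\langle\delta Q\rangle-\delta\mathcal S\big)\le F\equiv\Big\langle\sum_i\ln\frac{p_i[S_i]}{q_i[S_i]}\Big\rangle . \tag{6}$$
By Eq. (2), it suffices to bound $F$ over all allowed joint distributions of $(S,\theta)$.

The sum $\sum_i\ln p_i[S_i]$ is Besag's log pseudo-likelihood [15]. Call a collection of probabilities $f_i(S)$ a *fit* if $\sum_i\ln f_i[S_i]\ge\sum_i\ln p_i[S_i]$ for every $S$ and every $\theta$ allowed at $S$. Let $S^{i\pm}$ be $S$ with spin $i$ set to $\pm1$, and define
$$\Delta_i=f_i(S^{i+})-f_i(S^{i-}),\qquad r_i=\frac{f_i(S^{i+})}{1+\Delta_i}.$$
The probability $r_i$ does not depend on $S_i$, and $r_i[S_i]=f_i[S_i]/(1+\Delta_i)$. This normalization comes from universal coding [16]. Averaging over $S_i$ given the other spins yields
$$F=\sum_i\Big\langle\ln(1+\Delta_i)-\ln\frac{f_i[S_i]}{p_i[S_i]}-D(q_i\|r_i)\Big\rangle\le\Big\langle\sum_i\Delta_i\Big\rangle . \tag{7}$$
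The last sum measures how strongly the fit responds to its own data, and is a version of the statistical degrees of freedom [17].

### A bound for every lattice size

Sort the sites into ten classes according to their checkerboard sublattice and the value of $H_i$. Let $f_i$ be the fraction of up spins in the class of $i$. Since $p_i$ is constant on each class,
$$\sum_i\ln\frac{f_i[S_i]}{p_i[S_i]}=\sum_iD(f_i\|p_i)\ge0,$$
so this is a fit, which we call the class fit.

Flipping $S_i$ does not change the class of any site on the same sublattice. Thus $\Delta_i$ is the reciprocal of the size of the class of $i$, and $\sum_i\Delta_i\le10$. This proves (a).

### Successful demons maintain local equilibrium

For (b) and (c), take any sequence of allowed distributions with $N\to\infty$. We may assume $F\ge0$. We first show that the spins are locally in a Gibbs state, following the general strategy of Ref. [18].

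For the class fit, Eq. (7) gives
$$\sum_i\langle D(f_i\|p_i)+D(q_i\|r_i)\rangle\le10 .$$
Also $|f_i-r_i|\le\Delta_i$. Pinsker's inequality then implies
$$N^{-1}\sum_i\langle|f_i-p_i|+|f_i-q_i|\rangle=O(N^{-1/2}). \tag{8}$$

Let $g$ depend on finitely many spins other than $S_0$, and let $g_i$ be its translates. Put $n_i=(1+S_i)/2$ and
$$X=N^{-1}\sum_i(n_i-f_i)g_i .$$
A single flip changes the size, the up count and the sum of $g_i$ of each class by $O(1)$. It therefore changes $X$ by $O(1/N)$. By Eq. (8),
$$\langle X^2\rangle=N^{-1}\sum_i\langle(n_i-q_i)g_iX\rangle+O(N^{-1/2}).$$
Replacing $X$ by $X(S^{i+})$ in the $i$th term costs $O(1/N)$ and makes that term vanish, as in Ref. [19]. So $\langle X^2\rangle\to0$. Using Eq. (8) again, $N^{-1}\sum_i(S_i-\tau_i)g_i\to0$ in mean.

Let $\mu_N$ be the uniform measure on the translates of $S$, extended periodically to $\mathbb Z^2$. The pair $(\mu_N,\theta)$ lies in a compact space, so along a subsequence it converges in distribution to a pair $(\mu,\theta)$. Almost surely $\mu$ is translation invariant and $\mu[(S_0-\tau_0)g]=0$ for every such $g$. The single-site conditional probabilities of $\mu$ are therefore the $p_i$.

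This has two consequences. First, every pattern of five spins has probability at least $\eta=[(1-\tanh5\Lambda)/2]^5$. Second, writing $\partial_i\phi=[\phi(S^{i+})-\phi(S^{i-})]/2$, every local function $\phi$ obeys
$$\mu[(S_0-\tau_0)\phi]=\mu[(1-\tau_0^2)\,\partial_0\phi]. \tag{9}$$
Nothing here requires a unique Gibbs state, so the argument covers coexistence and the critical point.

### The constants 3 and 1

Let $\nu$ list the frequencies in $S$ of the ten values of $(S_i,H_i)$. When all are positive, the log pseudo-likelihood is strictly concave and tends to $-\infty$ as $|\theta|\to\infty$. It has a unique maximizer $\hat\theta\in\mathbb R^2$, which is smooth in $\nu$ and solves
$$\sum_ju_j=0,\qquad u_j=(S_j-\tau_j)O_j . \tag{10}$$

Choose a smooth $\chi(\nu)\in[0,1]$ that equals 1 for $\min\nu\ge\eta/2$ and 0 for $\min\nu\le\eta/4$. Mix $p_i(\hat\theta)$ and the class fit with weights $\chi$ and $1-\chi$. The mixture is a fit, by concavity of the logarithm. A flip changes $\nu$ by $O(1/N)$, so for this fit $\sum_i\Delta_i$ is bounded uniformly in $N$ and $S$.

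With probability tending to one, $\min\nu\ge2\eta/3$. In that case $\chi=1$ at every $S^{i\pm}$, and expanding Eq. (10) gives
$$\hat\theta(S^{i+})-\hat\theta(S^{i-})=\frac2N\,G^{-1}\sum_j\partial_iu_j+O(N^{-2}),\qquad G=\mu_N[(1-\tau_0^2)O_0O_0^{\mathsf T}]. \tag{11}$$
Here the controls are held at $\hat\theta(S)$, and only $j=i$ and its four neighbors contribute. It follows that
$$\sum_i\Delta_i=\sum_j\mu_N\big[(1-\tau_0^2)\,O_0^{\mathsf T}G^{-1}\partial_0u_j\big]+O(1/N).$$
In the limit $\hat\theta=\theta$, because $\mu[u_0]=0$. Equations (7) and (9) now give, along the subsequence,
$$\limsup F\le\langle\operatorname{tr}G^{-1}C\rangle,\qquad C=G+\sum_{j\sim0}\mu[u_ju_0^{\mathsf T}], \tag{12}$$
where the sum runs over the neighbors of the origin. Translation invariance makes $C$ symmetric.

Two properties of the model bound the two eigenvalues of $G^{-1}C$.

*The lattice is bipartite.* By Eq. (9), $\mu[u_0u_0^{\mathsf T}]=G$, and $u_i$ and $u_j$ are uncorrelated when $i$ and $j$ are distinct and not adjacent. Sum the $u_j$ over a large box, with opposite signs on the two sublattices. The covariance per site of this sum tends to $G-(C-G)$, which must be positive semidefinite. Both eigenvalues are therefore at most 2.

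*The coupling is ferromagnetic.* Since $\beta\ge0$, we have $\partial_0\tau_j\ge0$, and Eq. (9) gives
$$C_{11}-G_{11}=-\sum_{j\sim0}\mu[(1-\tau_0^2)\,\partial_0\tau_j]\le0 . \tag{13}$$
By the Rayleigh principle, the smaller eigenvalue is at most 1.

Thus $\operatorname{tr}G^{-1}C\le3$. The sequence of distributions was arbitrary, which proves (b).

For (c), repeat the construction with $\beta=\beta(t,m)$, maximizing over $\beta h$ only. Only the first component of Eq. (10) then holds, and the right side of Eq. (11) becomes
$$\frac{2}{NG_{11}}\Big(\sum_j\partial_i(S_j-\tau_j),\;0\Big)+\frac{2\,\partial_m\beta}{N}\Big(-\frac{G_{12}}{G_{11}},\;1\Big)+O(N^{-2}).$$
The second vector is the same for all $i$. It contributes $\partial_m\beta\;\mu_N[(1-\tau_0^2)(H_0-G_{12}/G_{11})]=0$ to $\sum_i\Delta_i$. The trace in Eq. (12) is thus replaced by $C_{11}/G_{11}$, which is at most 1 by Eq. (13). This proves (c).

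### Protocols that approach the limits

Define the scaled magnetization and bond sum
$$X_1=N^{-1/2}\sum_iS_i,\qquad X_2=(2N)^{-1/2}\sum_{\langle ij\rangle}S_iS_j .$$
Let $w$ be smooth and nondecreasing, with $0<w\le L+1$. Let it equal $z$ for $1\le z\le L$ and be constant on each side of $[0,L+1]$. Before each update the demon sets
$$\beta h=\frac{w(X_1)}{\sqrt N},\qquad\beta=\frac{w(X_2)}{\sqrt{2N}} . \tag{14}$$
These controls are allowed once $N$ is large. They center the equilibrium distribution on the observed values, as one recenters a trap on a particle [3].

The resulting chain is irreducible, and we average over its stationary state. Its generator $\mathcal L$, per sweep, flips spin $i$ at rate $(1-S_i\tau_i)/2$, with $\tau_i=O(N^{-1/2})$. A product $P$ of $l\ge1$ distinct spins obeys $\mathcal LP=-lP+O(lN^{-1/2})$, so $\langle P\rangle=O(N^{-1/2})$. Consequently $N^{-1}\sum_iH_i\to0$ and $N^{-1}\sum_iH_i^2\to4$ in mean square.

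We insert these limits in
$$\mathcal LX_1=N^{-1/2}\sum_i(\tau_i-S_i),\qquad\mathcal LX_2=(2N)^{-1/2}\sum_i(\tau_i-S_i)H_i$$
and in the rates of squared jumps, which tend to 2 and 4. For $j=1,2$ and any $\phi$ with three bounded derivatives,
$$\mathcal LX_j=j\,[w(X_j)-X_j]+o(1),\qquad\mathcal L\phi(X_j)=\phi'\mathcal LX_j+j\,\phi''+o(1), \tag{15}$$
where the errors vanish in mean.

The absorption rate is $\Gamma=-\sum_j\langle w(X_j)\mathcal LX_j\rangle$. Taking $\phi'=w$ and using $\langle\mathcal L\phi\rangle=0$ gives
$$\Gamma=\langle w'(X_1)\rangle+2\langle w'(X_2)\rangle+o(1),$$
which has the form of entropy pumping [20].

The choice $\phi=\sqrt{1+z^2}$ shows that $\langle|X_j|\rangle$ stays bounded. By Eq. (15), any limiting distribution satisfies $\langle\phi''+(w-z)\phi'\rangle=0$, so its density is proportional to $\exp\int^z[w(z')-z']\,dz'$. This density is flat on $[1,L]$ and has Gaussian tails of bounded width. Hence $\liminf_{N\to\infty}\Gamma\ge3-O(1/L)$. Holding $\beta=(2N)^{-1/2}$ fixed instead gives $1-O(1/L)$.

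To complete the reversal, hold the final controls for the last $\sqrt{t_{\rm f}}$ sweeps. This stage and the initial transient contribute $o(t_{\rm f})$ at fixed $N$. Choosing $L$, then $N$, then $t_{\rm f}$ large proves (d).

### The 32 × 32 lattice

The unit rate is almost reached at the size studied in Ref. [2]. Take free spins and, before each update, set $p=(n+1)/(N+2)$, where $n$ is the number of up spins. Detailed balance shows that $n$ is uniformly distributed in the steady state. Summing the flux times the change of $\ln[p/(1-p)]$ over neighboring values of $n$ gives
$$\Gamma=\frac{2\sum_{j=1}^Nj(N+1-j)\ln(1+1/j)}{(N+1)(N+2)}\ge\frac{N-\sum_{j=1}^N1/j}{N+2},$$
where we used $\ln(1+z)\ge z-z^2/2$. This exceeds 0.99 for $N=32^2$.

Finally we adopt the exact resources of Ref. [2]: $N=32^2$, $T_{\rm f}=0.65$, 1000 sweeps, one reading of $m$ per sweep, and no memory. Let $x=(1+m)/2$ at the start of sweep $k$. Put $R=995$, $r=R-k$, $\delta=0.6/R$ and $a=(1-1/N)^N$. The demon aims for a mean down fraction
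$$v=\begin{cases}\dfrac{r}{r+3}\Big[(1-\delta)(1-x)+\dfrac2R\Big],&1\le k\le992,\\[2mm] (1-x)/2,&993\le k\le1000,\end{cases} \tag{16}$$
by applying the free-spin field
$$\beta h=\tfrac12\ln\frac p{1-p},\qquad p=\frac{1-v-ax}{1-a}. \tag{17}$$
When $p=1$, any sufficiently large field serves.

**Result 3.** *This protocol has $\langle m_{\rm f}\rangle>0.9999$ and $\langle\sigma\rangle<-350$.*

The proof is in Appendix B. Each reading yields about $(1-e^{-2})/2\approx0.43$, as it would for a harmonic trap [3,5]. Part of that gain is spent on steering the magnet.

## Conclusions

We have found the optimal rate at which global feedback can absorb entropy from a large Ising ferromagnet. The rate does not grow with the number of spins, however much is measured. It equals $1+2$, the sum of the infinite-temperature relaxation rates of the two quantities to which the controls couple. Sustained cooling of the kind proposed in Ref. [2] can therefore scale with the size of this model only if further controls are added.

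The constants 3 and 1 refer to large lattices, long times and unrestricted measurement frequency. We have not determined the optimum at one reading per sweep, for which Result 3 is only a guarantee. Ref. [2] reports its feedback performance graphically, and we make no numerical comparison with it. Unlike learned protocols, ours use knowledge of the model, and they need high temperatures. As in Ref. [2], the cost of operating the demon is not counted.

## Appendix A: Estimates for Result 1

*Lower bound.* Write $x=\sin^2(\varphi/2)$ and $y=\sin^2(\psi/2)$. For $\psi\ge\varphi$,
$$D(x\|y)=\int_\varphi^\psi I(u,u-\varphi)\,du,\qquad I(u,s)=\sin s-(1-\cos s)\cot u .$$
For $0\le s\le u$, the derivative $\partial_sI=\sin(u-s)/\sin u$ is nonnegative, and it is at most 1 when $u\le\pi/2$.

Fix $0<\zeta<\pi/2$. Set $g(u)=0$ for $u<\zeta$, $g(u)=I(u,\zeta)$ for $\zeta\le u\le\pi/2$, and $g(u)=\sin\zeta$ for $u>\pi/2$. Then $0\le g\le\zeta$ and $I(u,s)\ge g(u)-\max(\zeta-s,0)$. Hence
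$$D(x\|y)\ge\int_\varphi^\psi g\,du-\zeta^2/2 ,$$
which also holds trivially for $\psi<\varphi$. The last term in the bracket of Eq. (5) obeys
$$2\beta_{\rm f}(1-x_K)\ge\frac{2\beta_{\rm f}}{\pi^2}(\pi-\varphi_K)^2\ge\zeta(\pi-\varphi_K)-\frac{\pi^2\zeta^2}{8\beta_{\rm f}} .$$
Summing, the minimum in Eq. (5) is at least
$$(\pi-\zeta)\sin\zeta+(1-\cos\zeta)\ln\sin\zeta-\Big(\frac K2+\frac{\pi^2}{8\beta_{\rm f}}\Big)\zeta^2 .$$
The choice $\zeta=\pi/K$ gives the asymptotic bound. For the benchmark, $\zeta=0.03$ gives more than $0.0459$, so $\langle\sigma\rangle>47-1$.

*Upper bound.* Under Eq. (4), $x_k=\sin^2[k\pi/(2K+2)]$. Put
$$s=\sin\frac{\pi}{2K+2},\qquad z_k=s\,\csc\frac{(2k+1)\pi}{2K+2}.$$
Because $x_{K+1-k}=1-x_k$, the sum of forward divergences below equals the sum of backward ones. Averaging the two gives
$$\sum_{k=1}^{K-1}D(x_k\|x_{k+1})=2s^2\sum_{k=1}^{K-1}\frac{\operatorname{artanh}z_k}{z_k}\le2s^2\Big(K-\frac34\Big).$$
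Here we used $z_k\le1/2$, so that $\operatorname{artanh}z_k\le z_k+z_k^3/2$, together with the cosecant sum $\sum_{k=1}^{K-1}z_k^2=s^2(K+1)^2-2<1/2$.

Adding $D(0\|s^2)$ and the final contribution, at most $10\beta_{\rm f}s^2-\mathsf s(s^2)$ per spin, we obtain
$$\langle\sigma\rangle\le Ns^2\Big[2K-\frac32+10\beta_{\rm f}+\ln\frac{s^2}{1-s^2}\Big].$$
This gives the asymptotic bound. For the benchmark it is less than $0.2477\times204.5<50.7$.

## Appendix B: Proof of Result 3

*One sweep.* Let $x'$ be the up fraction after the sweep, and let $\mathbb E$ denote the average at given $x$. A site escapes updating with probability $a$, so $\mathbb Ex'=y\equiv1-v$. Put $d=y-x$. The sweep contributes $N(x'-x)\ln[p/(1-p)]$ to $-Q$. Adding $N[\mathsf s(x')-\mathsf s(x)]$ and averaging gives
$$N[D(x\|p)-D(y\|p)]-N\,\mathbb ED(x'\|y). \tag{B1}$$
The added terms telescope to a nonnegative total. Thus $-\langle Q\rangle$ is at most the sum of the averages of (B1). We call its first term the cost, and $N\,\mathbb ED(x'\|y)$ the gain.

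For $k\le992$ let $\alpha_k=3/r-2/R\ge1/R$. Equation (16) is equivalent to
$$(1-\delta)d=(\alpha_k+\delta)v-2y/R . \tag{B2}$$
In both stages of the protocol, $d/y$ and $-d/v$ lie in $[-1,1]$. (If $v=0$ the cost is zero.) With $b=a/(1-a)$ we have $p=y+bd\in[0,1]$, and
$$D(x\|p)-D(y\|p)=\frac{d^2}y\Phi\Big(\frac dy\Big)+\frac{d^2}v\Phi\Big(-\frac dv\Big),\qquad \Phi(\xi)=\int_0^1\frac{(1-s)\,ds}{1-s\xi}+\int_0^b\frac{ds}{1+s\xi}.$$
The function $\Phi$ is convex, with $\Phi(-1)<1.26$ and $\Phi(1)<1.46$. The cost is therefore at most $1.46\,Nd^2/(yv)$.

One update maps the generating polynomial $P=\mathbb E\,z^nw^{N-n}$ to $[pz+(1-p)w](\partial_z+\partial_w)P/N$. By Rolle's theorem, this preserves factorization into real linear forms. So $n'=Nx'$ is distributed as a sum of $N$ independent Bernoulli variables. In particular, its third central moment is at most $\operatorname{Var}n'\le Nyv$ in magnitude.

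For $i\ne j$ we have $\operatorname{Cov}(n_i',n_j')=[(1-2/N)^N-a^2](n_i-p)(n_j-p)$, and the bracket lies in $[-0.136/N,0]$. Hence
$$\operatorname{Var}n'\ge N[yv-a^2x(1-x)-0.35d^2].$$
The fourth derivative of $D(\cdot\|y)$ is positive, so this function lies above its cubic Taylor polynomial. Using $x(1-x)\le yv+d(y-v)$ and Eq. (B2), we find for $k\le992$
$$N\,\mathbb ED(x'\|y)\ge\frac{1-a^2}2-\frac{a^2(\alpha_k+\delta+2/R)}{2(1-\delta)}-\frac{0.18\,d^2}{yv}-\frac1{6Nyv}. \tag{B3}$$

*A logarithmic inequality.* The Bernoulli representation gives $\mathbb Ez^{n'}\le(1-y+yz)^N$ for $0\le z\le1$. Therefore
$$\mathbb E\sum_{j=n'+1}^N\frac1j=\int_0^1\frac{\mathbb Ez^{n'}-z^N}{1-z}\,dz\le\int_y^1\frac{1-(1-u)^N}u\,du\le-\ln y .$$
For $c\ge0.6$ and $j\ge1$ we have $1/j\ge\ln[(j+c)/(j-1+c)]$. This is direct for $j=1$, and for $j\ge2$ it follows because the logarithmic mean exceeds the geometric mean. Taking $c=N\delta/(1-\delta)$, and then exchanging up and down,
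$$\mathbb E\ln[\delta+(1-\delta)x']\ge\ln y,\qquad\mathbb E\ln[\delta+(1-\delta)(1-x')]\ge\ln v . \tag{B4}$$

*The first 992 sweeps.* Let $g_k=\langle\ln y_k\rangle$ and $g_k'=\langle\ln v_k\rangle$, with $g_0=\ln\delta$ and $g_0'=0$. Induction on Eq. (16) gives $\langle v_k\rangle\le r/R$, so $g'_{992}\le\ln(3/R)$. Also
$$y=\frac r{r+3}\,[\delta+(1-\delta)x+\alpha_k].$$
Convexity of $u\mapsto\ln(e^u+\alpha_k)$ and Eq. (B4) then give, by induction, $\ln(k/R)\le g_k\le0$.

Apply $\ln z\ge1-1/z$ to $y/[\delta+(1-\delta)x]$ and to $v/[\delta+(1-\delta)(1-x)]$. With Eq. (B4) for the preceding sweep,
$$\alpha_k\Big\langle\frac vy\Big\rangle\le\frac2R+g_k-g_{k-1},\qquad\frac{1.4}R\Big\langle\frac yv\Big\rangle\le\alpha_k+\delta+g_k'-g_{k-1}' . \tag{B5}$$
The sum $A=\sum_k(\alpha_k+\delta)=3\sum_{r=3}^{994}r^{-1}-1.4\times992/R$ lies between 16.54 and 16.55, and $\ln(1/\delta)<7.414$. Summing Eq. (B5) gives
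$$\sum_k\langle v/y\rangle<9.42R,\qquad\sum_k\langle y/v\rangle<7.68R . \tag{B6}$$

Next multiply the first inequality in Eq. (B5) by $\omega_k=(\alpha_k+\delta)^2/\alpha_k$. These weights satisfy
$$R\omega_1<2.562,\qquad\omega_k\le\alpha_k+\delta+0.96/R,\qquad0\le\omega_{k+1}-\omega_k\le\frac3{r(r-1)} .$$
Summation by parts gives
$$R\sum_k(\alpha_k+\delta)^2\Big\langle\frac vy\Big\rangle\le2(A+0.96)+2.562\ln\frac1\delta-\sum_{r=4}^{994}\frac{3R\ln(1-r/R)}{r(r-1)}<76 .$$
To evaluate the last term, expand the logarithm. The linear part contributes $3\sum_{r=3}^{993}r^{-1}<17.94$. The part of order $j\ge2$ contributes at most $4/[j(j-1)]$, for a total of at most 4.

Squaring Eq. (B2) now gives
$$N\sum_k\Big\langle\frac{d^2}{yv}\Big\rangle\le\frac{N\,(76+4\times7.68-4A)}{R(1-\delta)^2}<42 ,$$
so the total cost is below 61.4. Since $1/(yv)=2+v/y+y/v$, Eqs. (B3) and (B6) show that the total gain exceeds
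$$992\times0.4323-1.26-0.01-3.10>424.4 .$$

*The last eight sweeps.* Here $d=v$ and $y\ge1/2$, so (B1) is at most $2.92Nv$. The mean number of down spins starts at no more than $3N/R<3.09$ and halves in each sweep. These sweeps therefore contribute less than 9.1.

They leave $\langle n_\downarrow\rangle<0.0121$, so $\langle m_{\rm f}\rangle>0.9999$ and the boundary term of Eq. (1) has mean below 0.2. Altogether,
$$\langle\sigma\rangle<61.4-424.4+9.1+0.2<-350 .$$

## References

[1] T. Sagawa and M. Ueda, Phys. Rev. E **85**, 021104 (2012).

[2] S. Whitelam, Phys. Rev. X **13**, 021005 (2023); arXiv:2211.10853.

[3] M. Bauer, D. Abreu and U. Seifert, J. Phys. A **45**, 162001 (2012).

[4] R. Garcia-Millan, J. Schüttler, M. E. Cates and S. A. M. Loos, Phys. Rev. Lett. **135**, 088301 (2025).

[5] E. Panizon, arXiv:2603.29804 (2026).

[6] F. Mottes and M. P. Brenner, arXiv:2607.21523 (2026).

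[7] L. F. Reinalter, E. Panizon, L. Muruga and C. Bechinger, arXiv:2606.17624 (2026).

[8] G. M. Rotskoff and G. E. Crooks, Phys. Rev. E **92**, 060102 (2015).

[9] T. R. Gingrich, G. M. Rotskoff, G. E. Crooks and P. L. Geissler, Proc. Natl. Acad. Sci. USA **113**, 10263 (2016).

[10] M. C. Engel, J. A. Smith and M. P. Brenner, arXiv:2201.00098 (2022).

[11] S. Whitelam, C. Casert, M. Engel and I. Tamblyn, arXiv:2506.15122 (2025).

[12] A. Kolchinsky and D. H. Wolpert, Phys. Rev. X **11**, 041024 (2021).

[13] H. Hartle *et al.*, Phys. Rev. Research **8**, 013281 (2026); arXiv:2407.05507.

[14] J. Nulton, P. Salamon, B. Andresen and Q. Anmin, J. Chem. Phys. **83**, 334 (1985).

[15] J. Besag, J. R. Stat. Soc. B **36**, 192 (1974); The Statistician **24**, 179 (1975). The first paper also introduces fitting on one sublattice at a time.

[16] Yu. M. Shtarkov, Probl. Inf. Transm. **23**, 175 (1987); T. Roos and J. Rissanen, "On sequentially normalized maximum likelihood models," Proc. WITMSE (2008).

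[17] B. Efron, J. Am. Stat. Assoc. **81**, 461 (1986); **99**, 619 (2004).

[18] R. Holley, Commun. Math. Phys. **23**, 87 (1971); M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[19] S. Chatterjee, Ann. Statist. **35**, 1931 (2007).

[20] K. H. Kim and H. Qian, Phys. Rev. Lett. **93**, 120602 (2004).
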